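\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent[Step #1] \textit{#2}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Bieberbach conjecture in the polydisk]{Loewner chains and the
Bieberbach conjecture in the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bieberbach conjecture in several complex variables, due to Gong, asserts
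that the homogeneous term of degree $m$ of a normalized starlike map of the
polydisk $\D^n$ has norm at most $m$. In this paper we disprove it. We give an
explicit counterexample for $n=2$, $m=3$, and counterexamples for all $n\ge3$,
$m\ge3$. We also construct a single starlike map whose terms have norm at least
$1.09\,m$ for all large $m$. For the wider class of maps with parametric
representation, we show that the bound holds only if $n=1$ or $m=2$. The
examples are related to Loewner chains associated with evolution families in the
unit disk whose attracting point moves in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical coefficient problem}

Let $f(z)=z+a_2z^2+\ldots$ be univalent in the unit disk $\D$. Bieberbach's
conjecture $|a_m|\le m$ was proved for $m=3$ by Loewner~\cite{Loewner} and in
general by de~Branges~\cite{dB}. Both proofs embed $f$ in a Loewner chain.
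Before de~Branges, Hayman~\cite{Hayman} had obtained the asymptotic form
$\lim_m|a_m|/m\le1$. The extremal function is the Koebe function
$k(z):=z/(1-z)^2$.

As Cartan~\cite{Cartan} observed, no such bounds exist for general univalent
maps of several variables. He proposed to study starlike and convex maps
instead. The choice of the domain matters: the map $(z+aw^2,w)$ is starlike in
the Euclidean ball for $|a|\le3\sqrt3/2$ (see~\cite{RS}), so there the bound $m$
already fails for $m=2$. In the polydisk the second order bound is true, and
this is the setting of the conjecture.

\subsection{The conjecture in the polydisk}

Put $\|z\|:=\max_j|z_j|$. A holomorphic map $f:\D^n\to\C^n$ is
\textit{normalized} if $f(0)=0$ and $Df(0)=I$. We denote by $[f]_m$ the
homogeneous term of degree $m$ in the Taylor series of a map or function $f$,
and we write
\[
A_m(f):=\max_{\|z\|\le1}\big\|[f]_m(z)\big\|.
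\]
Let $S^*(\D^n)$ be the class of normalized univalent maps of $\D^n$ whose image
is starlike with respect to the origin. It is contained in the class
$S^0(\D^n)$ of maps with \textit{parametric representation}, introduced by
Poreda~\cite{Poreda} (see Section~\ref{sec-chains}). The class $S^0(\D)$
consists of all normalized univalent functions.

The \textit{Bieberbach conjecture in several complex variables}, posed by
Gong~\cite{Gong}, states that every $f\in S^*(\D^n)$ satisfies
\begin{equation}\label{conj}
A_m(f)\le m,\qquad m\ge2.
\end{equation}
The same inequality has been conjectured for $S^0(\D^n)$, see~\cite{GHK,GK}.
For $m=2$ it holds in the whole of $S^0(\D^n)$ by~\cite{Poreda}. For $m\ge3$,
sharp estimates have been obtained for various subclasses or under additional
assumptions on the form of $f$; see, e.g., Hamada and Honda~\cite{HH} and Liu,
Liu and Xu~\cite{LLX}. Related coefficient problems in $S^0(\D^n)$ are studied
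in~\cite{Schl}. We know of no earlier counterexample in either class.

\subsection{Evolution families with a moving attracting point}

In classical Loewner theory every transition map fixes the origin. Bracci,
Contreras and D\'{\i}az-Madrigal~\cite{BCM} removed this restriction by
considering the equation
\begin{equation}\label{BP}
\frac{dz}{dt}=(z-\tau(t))(\overline{\tau(t)}z-1)\,p(z,t),\qquad \Re p\ge0,
\end{equation}
where $\tau(t)\in\overline\D$ is allowed to move. Contreras,
D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG} proved that each of these evolution
families still has a Loewner chain. Their idea is to cancel the motion of one
trajectory by time-dependent M\"obius maps and then to pass to a rescaled
limit.

Our construction resembles theirs, with parameters. All our variables but the first follow the
flow of the Koebe function, and their current position determines the point
$\tau(t)$ for the first one. The motion which is cancelled in~\cite{CDG} then
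contributes a holomorphic function of the other variables to the limit map,
and this function carries the large coefficients (see Remark~\ref{rem-link}).
Most of the resulting maps are shears of product maps. Shears have been a
source of examples in the Loewner theory of the ball, notably in the works of
Bracci~\cite{Bracci} and of Bracci and Gumenyuk~\cite{BG}.

\subsection{Main results}

The conjecture fails in the lowest possible dimension and degree.

\begin{theorem}\label{T1}
There exists $f\in S^*(\D^2)$ such that $A_3(f)>3$.
\end{theorem}

\begin{remark}
The starlike case $m=3$ of~\eqref{conj} is sometimes quoted as known.
Theorem~\ref{T1} shows that it needs additional hypotheses. For this reason we
also give a second counterexample with $m=3$, in $\D^3$, which can be checked
in a few lines (Example~\ref{ex}).
\end{remark}

From dimension three on, the conjecture fails in every degree $m\ge3$.

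\begin{theorem}\label{T2}
For all $n\ge3$ and $m\ge3$ there exists $f\in S^*(\D^n)$ such that $A_m(f)>m$.
\end{theorem}

For maps with parametric representation the answer is complete.

\begin{theorem}\label{T3}
Let $n\ge1$ and $m\ge2$. The inequality $A_m(f)\le m$ holds for all
$f\in S^0(\D^n)$ if and only if $n=1$ or $m=2$.
\end{theorem}

The excess in these three theorems is small, so one might hope
that~\eqref{conj} survives in Hayman's asymptotic form. It does not.

\begin{theorem}\label{T4}
There exist $n$ and $f\in S^*(\D^n)$ such that $A_m(f)\ge1.09\,m$ for all
sufficiently large $m$.
\end{theorem}

In Section~\ref{sec-chains} we recall the facts we need from Loewner theory and
describe the construction. Theorem~\ref{T1} is proved in
Section~\ref{sec-third}, Theorems~\ref{T2} and~\ref{T3} in
Section~\ref{sec-all}, and Theorem~\ref{T4} in Section~\ref{sec-asym}. In
Section~\ref{sec-rem} we indicate what remains open.

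\section{Loewner chains driven by a moving point}\label{sec-chains}

We begin with some known material.

\begin{definition}
The class $\M$ consists of the normalized holomorphic maps $h:\D^n\to\C^n$ such
that $\Re\big(h_j(z)/z_j\big)>0$ whenever $|z_j|=\|z\|>0$.
\end{definition}

\begin{theorem}[see {\cite{Poreda,GHK}, \cite[Chapter 8]{GK}}]\label{known}
Let $h(z,t)$ be measurable in $t\ge0$, with $h(\cdot,t)\in\M$ for all $t$. For
each $s\ge0$ and $z\in\D^n$, the problem
\[
\frac{\partial\varphi_{s,t}(z)}{\partial t}=-h(\varphi_{s,t}(z),t)
\quad\text{for a.e. }t\ge s,\qquad \varphi_{s,s}(z)=z,
\]
has a unique locally absolutely continuous solution with values in $\D^n$. The
limits $f_s:=\lim_{t\to+\infty}e^t\varphi_{s,t}$ exist locally uniformly, are
univalent and satisfy $f_t\circ\varphi_{s,t}=f_s$. The map $f_0$ is normalized.
\end{theorem}

We say that $f:=f_0$ is \textit{generated} by $h$. By definition, $S^0(\D^n)$ is
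the set of all maps obtained in this way.

If $h$ does not depend on $t$, then $\varphi_{s,t}=\varphi_{0,t-s}$, so
$f_t=e^tf$ and $f\circ\varphi_{0,t}=e^{-t}f$. Hence $f\in S^*(\D^n)$ and
\begin{equation}\label{star}
Df\cdot h=f.
\end{equation}
Every normalized starlike map arises in this way~\cite{Suffridge}. Note also
that passing from $f$ to $(f(z),z_{n+1})$ preserves both classes and the
numbers $A_m(f)$, $m\ge2$. So each counterexample persists in all higher
dimensions.

Throughout the paper we write
\[
\ell(z):=\frac z{1-z},\qquad \Pi:=\ell(\D)=\{\Re z>-1/2\},\qquad
v_t(w):=k^{-1}\big(e^{-t}k(w)\big).
\]
Thus $v_t$ is the flow of the equation $dw/dt=-w(1-w)/(1+w)$. For $w\in\D^d$ we
apply $v_t$ and $k$ to each coordinate. A holomorphic function is said to
\textit{vanish to second order} if its value and its differential at the origin
are zero.

\begin{proposition}\label{constr}
Let $\psi$ be either $\ell$ or the identity. Let
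$\omega:\D\times\D^d\times[0,+\infty)\to\D$ be measurable in $t$, and
holomorphic and vanishing to second order in $(z,w)$. Then
\begin{equation}\label{field}
h(z,w,t):=\left(\frac{\psi(z)-\psi(\omega(z,w,t))}{\psi'(z)},\
w_1\frac{1-w_1}{1+w_1},\ldots,w_d\frac{1-w_d}{1+w_d}\right)
\end{equation}
belongs to $\M$ for all $t$, and it generates the map
$f(z,w)=\big(\psi(z)+G(z,w),\,k(w)\big)$, where
\begin{equation}\label{G}
G(z,w)=\int_0^\infty e^t\,\psi\big(\omega(\varphi_{0,t}(z,w),t)\big)\,dt.
\end{equation}
If $\omega$ does not depend on $t$, then $f$ is starlike.
\end{proposition}

\begin{proof}
The condition defining $\M$ is clear for the last $d$ components. Suppose that
$|z|=\|(z,w)\|=r>0$. By the Schwarz Lemma, $|\omega|\le r^2<r$, so
$\psi(\omega)$ lies in the open Euclidean disk $\psi(r\D)$. The point $\psi(z)$
lies on the boundary of this disk, and $z\psi'(z)$ is an outer normal there.
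Hence
\[
\Re\frac{\psi(z)-\psi(\omega)}{z\psi'(z)}>0,
\]
and $h(\cdot,t)\in\M$.

Write $\varphi_{0,t}(z,w)=(z(t),v_t(w))$. The equation for $z(t)$ reads
\begin{equation}\label{affine}
\frac d{dt}\big(e^t\psi(z(t))\big)
=e^t\psi\big(\omega(\varphi_{0,t}(z,w),t)\big).
\end{equation}
By Theorem~\ref{known}, $\varphi_{0,t}=O(e^{-t})$ locally uniformly. Therefore
$e^t\psi(z(t))$ tends to the first component of $f$, and the right-hand side
of~\eqref{affine} is $O(e^{-t})$. Integration gives~\eqref{G}.
\end{proof}

\begin{remark}\label{rem-link}
Suppose that $\omega$ does not depend on $z$, and fix $w$. Then $z(t)$ solves an
equation of the form~\eqref{BP} with $\tau(t)=\omega(v_t(w),t)$. Let $a(t)$ be
the trajectory starting at $0$. By~\eqref{affine}, the standard Loewner chain
of this evolution family, in the sense of~\cite{CDG}, is
$e^t\big(\psi-\psi(a(t))\big)$. The subtracted term $e^t\psi(a(t))$ tends to
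$G(w)$.
\end{remark}

When $\omega$ depends only on $w$, formula~\eqref{G} is linear in
$b:=\psi\circ\omega$. For any holomorphic $b:\D^d\to\C$ vanishing to second
order, put
\[
\G b(w):=\int_0^\infty e^t\,b(v_t(w))\,dt,\qquad
X:=\sum_{j=1}^dw_j\frac{1-w_j}{1+w_j}\frac{\partial}{\partial w_j}.
\]

\begin{lemma}\label{lemG}
The following assertions hold.
\begin{enumerate}
\item $\G b$ is the only holomorphic solution of $XG-G=b$ which vanishes to
second order.
\item The coefficients of $[\G b]_m$ are real linear combinations of the
coefficients of $[b]_2,\ldots,[b]_m$.
\item Let $d=1$, $m\ge2$ and $E(w):=w^2/(1-w^2)$. Then
\[
[\G E]_m=(m-1)w^m,\qquad
\big[\G(\ell(w)-w)\big]_m=\big(\tfrac32m-2\big)w^m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\partial_t(b\circ v_t)=-X(b\circ v_t)$, integration by parts gives
$X\G b-\G b=b$. The operator $X-1$ sends a monomial of degree $j$ to $j-1$
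times that monomial, plus terms of higher degree with real coefficients. So the
equation determines $[G]_2,[G]_3,\ldots$ recursively, which proves (1) and (2).

If $d=1$, then $Xk=k$, and (1) shows that
\[
\G b(w)=k(w)\int_0^wb(s)\frac{1-s^2}{s^2}\,ds.
\]
For the two functions in (3) this gives $wk(w)$ and $(w+w^2/2)k(w)$.
\end{proof}

In particular, $\psi=\ell$ and $\omega=w^2$ give the starlike map
$\big(\ell(z)+wk(w),k(w)\big)$. The term of degree $m$ of its first component
is $z^m+(m-1)w^m$, so this map gives equality in~\eqref{conj} for every $m$. In
the next two sections we perturb maps of this type.

\section{The third coefficient}\label{sec-third}

\begin{lemma}\label{third}
In Proposition~\ref{constr}, let $\psi=\ell$ and let $\omega$ be independent of
$t$. Put $Q:=[\omega]_2$ and $C:=[\omega]_3$. Then the first component of
$[f]_3$ is
\begin{equation}\label{P3}
P(z,w)=z^3+\frac C2+\frac{z^2+Q}2\,\frac{\partial Q}{\partial z}
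+\sum_{j=1}^dw_j^2\frac{\partial Q}{\partial w_j}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{star} and~\eqref{field},
\[
DG\cdot h-G=\ell\circ\omega=Q+C+\ldots,
\]
where $h=(z-z^2-Q,\ w_1-2w_1^2,\ldots,w_d-2w_d^2)$ up to terms of degree at
least three. Comparing terms of degree two, we get $[G]_2=Q$. In degree three
we then get
\[
2[G]_3-(z^2+Q)\frac{\partial Q}{\partial z}
-2\sum_jw_j^2\frac{\partial Q}{\partial w_j}=C.
\]
It remains to add $[\ell]_3=z^3$.
\end{proof}

\begin{example}\label{ex}
Let $d=2$, $\alpha\in\R$, $|\eta|=1$ and
\[
\omega:=\cos\alpha\,\frac{w_1^2+w_2^2}2+\eta\sin\alpha\;w_1\frac{w_1^2-w_2^2}2.
\]
By the Cauchy--Schwarz inequality and the parallelogram law,
$|\omega|^2\le(|w_1|^4+|w_2|^4)/2<1$. Formula~\eqref{P3} gives
\[
P=z^3+\cos\alpha\,(w_1^3+w_2^3)+\tfrac14\eta\sin\alpha\;w_1(w_1^2-w_2^2).
\]
For a suitable $\eta$, the value of $P$ at $(1,1,e^{2\pi i/3})$ is
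$1+2\cos\alpha+\frac{\sqrt3}4\sin\alpha$. Maximizing in $\alpha$, we obtain
$f\in S^*(\D^3)$ with $A_3(f)\ge1+\sqrt{67}/4>3.04$.
\end{example}

In the bidisk we let $\omega$ depend on $z$ as well.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $d=1$ and
\begin{align*}
p(w)&:=100+(-8+4i)w+(3-4i)w^2,\\
p^*(w)&:=100w^2+(-8-4i)w+(3+4i),\\
\omega(z,w)&:=-i\,\frac{93w^2+z^2p^*(w)}{p(w)+93z^2}.
\end{align*}
We first check that $\omega$ maps $\D^2$ into $\D$. With $\xi:=(-2+i)w$ we have
$p=100+4\xi+\xi^2$. If $|w|=1$, then $|\xi|^2=5$ and
\[
\Re p=95+4\Re\xi+2(\Re\xi)^2=93+2(1+\Re\xi)^2.
\]
Thus $\Re p\ge93$ on $\overline\D$. Moreover $p\ne93$ there, because the roots
of $\xi^2+4\xi+7$ have modulus $\sqrt7$. Hence $|p|>93$ on $\overline\D$, and
the denominator of $\omega$ has no zeros in the closed bidisk. For
$|z|=|w|=1$ we have
\[
93w^2+z^2p^*(w)=z^2w^2\,\overline{\big(p(w)+93z^2\big)},
\]
so $|\omega|=1$ on the torus. Since $\omega$ vanishes to second order, the
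Maximum Principle gives $|\omega|<1$ in $\D^2$.

Let $f\in S^*(\D^2)$ be given by Proposition~\ref{constr} with $\psi=\ell$.
Expanding $\omega$, we find
\[
Q=\frac{(4-3i)z^2-93iw^2}{100},\qquad
C=\frac{(-4+8i)z^2w+(8-4i)wQ}{100}.
\]
At the point $(z,w)=(1,-i)$ the exact values are
\begin{gather*}
Q=0.04+0.9i,\qquad C=0.1504+0.0008i,\qquad
w^2\frac{\partial Q}{\partial w}=1.86,\\
\frac{z^2+Q}2\,\frac{\partial Q}{\partial z}
=(1.04+0.9i)(0.04-0.03i)=0.0686+0.0048i.
\end{gather*}
By Lemma~\ref{third},
\[
A_3(f)\ge\Re P(1,-i)=1+0.0752+0.0686+1.86=3.0038.\qedhere
\]
\end{proof}

\section{Coefficients of arbitrary degree}\label{sec-all}

The function $E$ is the arithmetic mean of $\ell(w)$ and $\ell(-w)$. To prove
Theorem~\ref{T2} we deform an arithmetic mean by conjugating it with a
one-parameter group of automorphisms of the half-plane. The parameter can take
either sign, so it is enough to show that the first variation is not zero. This
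will follow from the next lemma.

\begin{lemma}\label{nonreal}
Let $m\ge3$ and
\[
\Gamma:=\left[\G\left(\frac{w_1}{1-w_1}\cdot\frac{w_2}{1+w_2}\right)\right]_m.
\]
Then there exists $c$ such that $c^m=1$ and $\Im\Gamma(c,1)\ne0$.
\end{lemma}

\begin{proof}
The polynomial $\Gamma$ vanishes on both axes. So, by Lemma~\ref{lemG}(2),
$\Gamma=\sum_{j=1}^{m-1}\gamma_jw_1^jw_2^{m-j}$ with real $\gamma_j$. Since
$v_t'(0)=e^{-t}$, the numbers $\gamma_{m-1}$ and $\gamma_1$ are the coefficients
of $w^{m-1}$ in
\[
\int_0^\infty\frac{v_t(w)\,dt}{1-v_t(w)}=\int_0^w\frac{1+s}{(1-s)^2}\,ds
\quad\text{and}\quad
\int_0^\infty\frac{v_t(w)\,dt}{1+v_t(w)}=\int_0^w\frac{ds}{1-s},
\]
respectively. Thus
\[
\gamma_{m-1}=\frac{2m-3}{m-1}\ne\frac1{m-1}=\gamma_1.
\]
If $c^m=1$, then $2i\Im\Gamma(c,1)=\sum_{j=1}^{m-1}(\gamma_j-\gamma_{m-j})c^j$.
This is a non-zero polynomial in $c$ of degree less than $m$, so it cannot
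vanish at all the $m$-th roots of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
It suffices to treat $n=3$. For $s\in\R$, the map $\mu_s(U):=U/(1+isU)$ is an
automorphism of the right half-plane, because $1/\mu_s(U)=1/U+is$. Hence
\[
M_s(U,V):=\mu_s^{-1}\left(\frac{\mu_s(U)+\mu_s(V)}2\right)
=\frac{U+V}2-\frac{is(U-V)^2}{4+2is(U+V)}
\]
has positive real part whenever $U$ and $V$ do. (To check the formula, note
that $1+isM_s$ is the harmonic mean of $1+isU$ and $1+isV$.)

Take $U:=\frac12+\ell(w_1)$ and $V:=\frac12+\ell(-w_2)$, and define
\begin{align*}
b_s&:=\frac12\Big(M_s(U,V)-\frac12\Big)+\frac14\ell(-w_1)+\frac14\ell(w_2)\\
&\phantom{:}=\frac{E(w_1)+E(w_2)}2-\frac{is(U-V)^2}{8+4is(U+V)}.
\end{align*}
The first expression is a convex combination of points of $\Pi$. The second
shows that $b_s$ vanishes to second order. Proposition~\ref{constr}, with
$\psi=\ell$ and $\omega=\ell^{-1}\circ b_s$, gives a starlike map $f$ of $\D^3$
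with first component $\ell(z)+\G b_s(w)$. Now
\[
(U-V)^2=\frac{w_1^2}{(1-w_1)^2}+\frac{w_2^2}{(1+w_2)^2}
+2\,\frac{w_1}{1-w_1}\cdot\frac{w_2}{1+w_2}.
\]
Let $c$ be as in Lemma~\ref{nonreal}. Since $c^m=1$, the first two summands
make a real contribution to $[\G((U-V)^2)]_m(c,1)$. Evaluating at
$(z,w)=(1,c,1)$ and using Lemma~\ref{lemG}, we obtain
\[
A_m(f)\ge1+\Re[\G b_s]_m(c,1)=m+\frac s4\Im\Gamma(c,1)+O(s^2),\qquad s\to0.
\]
The right-hand side exceeds $m$ for small $s$ of the appropriate sign.
\end{proof}

If $\omega$ may depend on time, one auxiliary variable is enough.

\begin{proof}[Proof of Theorem~\ref{T3}]
The inequality holds for $n=1$ by~\cite{dB} and for $m=2$ by~\cite{Poreda}. It
remains to disprove it for $n=2$ and $m\ge3$.

Fix $T>0$. Apply Proposition~\ref{constr} with $\psi=\ell$, taking $\omega=w^m$
for $t<T$ and $\omega=w^2$ for $t\ge T$. We get $f\in S^0(\D^2)$ with
\[
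G=\G E+\int_0^Te^t\big(\ell(v_t^m)-E(v_t)\big)\,dt.
\]
The coefficient of $w^m$ in $\ell(v_t^m)$ is $e^{-mt}$. Denote by $g(t)$ the
coefficient of $w^m$ in $E(v_t)$, which is real. Evaluating at $(1,1)$, we have
\[
A_m(f)\ge m+\int_0^Te^t\big(e^{-mt}-g(t)\big)\,dt.
\]
If $m$ is odd, then $g(0)=0$. If $m$ is even, then $g(0)=1$ and $-g'(0)$ is the
coefficient of $w^m$ in $XE=2w^2(1-w)^2/(1-w^2)^3$. The even part of this
function is $2\sum_{j\ge1}j^2w^{2j}$, so $g'(0)=-m^2/2<-m$. In both cases the
integrand is positive for small $t>0$, and so $A_m(f)>m$ for small $T$.
\end{proof}

\section{Asymptotic growth of the coefficients}\label{sec-asym}

So far we have applied $\G$ to functions with values in $\Pi$. We now allow
combinations of such functions with complex weights whose moduli add up to one.
We first show that one such combination has large coefficients. Then we imitate
it by a bounded function of many variables.

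On $\D^2$ consider the functions
\[
S:=\frac{w_1w_2}{1-w_1w_2},\qquad R:=\frac{w_1-w_2}{1-w_1w_2},
\]
and put
\[
(b_1,b_2,b_3):=\big(S+\tfrac i2R,\ \ell(w_1),\ \ell(w_2)\big),\qquad
(\lambda_1,\lambda_2,\lambda_3):=\big(\tfrac12,-\tfrac i4,\tfrac i4\big).
\]
Each $b_\nu$ vanishes at the origin and takes values in $\Pi$. For $b_1$ this
follows from
\[
\frac1{1+2b_1}=\frac{1-w_1w_2}{(1+iw_1)(1-iw_2)}
=\frac12\left(\frac{1-iw_1}{1+iw_1}+\frac{1+iw_2}{1-iw_2}\right).
\]
Since $R=(w_1-w_2)(1+S)$, the linear terms cancel in
\begin{equation}\label{b}
b:=\sum_{\nu=1}^3\lambda_\nu b_\nu
=\frac S2+\frac i4(w_1-w_2)S
-\frac i4\left(\frac{w_1^2}{1-w_1}-\frac{w_2^2}{1-w_2}\right).
\end{equation}

\begin{lemma}\label{gain}
Let $\theta=\theta_m:=\pi/(2m)$. Then
\[
\liminf_{m\to\infty}\frac1m\Re[\G b]_m(e^{i\theta},e^{-i\theta})>1.092.
\]
\end{lemma}

\begin{proof}
We treat the three terms of~\eqref{b} in turn. Write $k_j:=k(w_j)$ and
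\[
\Delta:=k_1-k_2=\frac{(w_1-w_2)(1-w_1w_2)}{(1-w_1)^2(1-w_2)^2}.
\]
We have $Xk_j=k_j$ and $X\Delta=\Delta$. The identities below are checked off
the diagonal, and they extend to $\D^2$ by continuity.

\smallskip\noindent\textit{First term.} The function
$\Lambda(w):=w+\sum_{j\ge2}2w^j/j=\sum_j\Lambda_jw^j$ satisfies $X\Lambda=w$.
Since $S=(w_1-w_2)k_1k_2/\Delta$, Lemma~\ref{lemG}(1) gives
\[
\G S=\frac{k_1k_2}\Delta\big(\Lambda(w_1)-\Lambda(w_2)\big)
=S\,\frac{\Lambda(w_1)-\Lambda(w_2)}{w_1-w_2}.
\]
Therefore $[\G S]_m(e^{i\theta},e^{-i\theta})$ is the sum of
$\Lambda_j\sin j\theta/\sin\theta$ over the positive integers
$j=m-1,m-3,\ldots$ Passing to the limit in this Riemann sum, and using
$\sin x\ge x-x^3/6$ for $x\ge0$, we get
\begin{equation}\label{t1}
\lim_{m\to\infty}\frac1m[\G S]_m(e^{i\theta},e^{-i\theta})
=\frac2\pi\int_0^1\frac{\sin(\pi x/2)}x\,dx\ge1-\frac{\pi^2}{72}.
\end{equation}

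\smallskip\noindent\textit{Second term.} Let $T_j:=(1+w_j)/(1-w_j)$. Then
\[
XT_j=\frac12\Big(T_j-\frac1{T_j}\Big),\qquad R=\frac{T_1-T_2}{T_1+T_2},\qquad
\Delta=\frac{T_1^2-T_2^2}4.
\]
It follows that $XR/R=1/(T_1T_2)$ and $\Delta(1-R^2)=RT_1T_2$. Hence the
function
\begin{align*}
\Phi&:=\Delta\Big(\log\frac R\Delta-\frac{R^2}2\Big)\\
&\phantom{:}=2\Delta\log\frac{(1-w_1)(1-w_2)}{1-w_1w_2}
-\frac{(w_1-w_2)\big(\ell(w_1)-\ell(w_2)\big)^2}{2(1-w_1w_2)}
\end{align*}
satisfies $X\Phi-\Phi=R-\Delta$. Call $F(w_1,w_2)-F(w_1,0)-F(0,w_2)+F(0,0)$ the
mixed part of $F$. Taking the mixed part commutes with $X$, and the mixed part
of $R-\Delta$ is $(w_1-w_2)S$. So $\G((w_1-w_2)S)$ is the mixed part of $\Phi$.

The function $\Phi$ is antisymmetric. Let $\phi_{j,l}$ be its coefficient at
$w_1^jw_2^l$, where $j>l\ge1$. The logarithmic term contributes
\[
-\frac{2j}l+\frac{2l}j+\frac{2(j-l)}l=\frac{2l}j-2.
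\]
In $(w_1-w_2)(\ell(w_1)-\ell(w_2))^2$, the coefficients of $w_1^q$ and
$w_1^{q+1}w_2$, $q\ge1$, are $\max\{q-2,0\}$ and $-(q+2)$, while those of
$w_1^{q+l}w_2^l$ with $l\ge2$ vanish. Thus the rational term of $\Phi$
contributes $2$ if $j-l\ge2$, and $3/2$ if $j-l=1$. In both cases
$0\le\phi_{j,l}\le2l/j$. Summing over $j>l\ge1$ with $j+l=m$, we obtain
\begin{align*}
\frac i{4m}\big[\G((w_1-w_2)S)\big]_m(e^{i\theta},e^{-i\theta})
&=-\frac1{2m}\sum\phi_{j,l}\sin\big((j-l)\theta\big)\\
&\ge-\frac\theta m\sum\frac lj(j-l).
\end{align*}
The last expression is a Riemann sum in $x=(j-l)/m$ with step $2/m$. It tends
to
\begin{equation}\label{t2}
-\frac\pi4\int_0^1\frac{x(1-x)}{1+x}\,dx=-\frac\pi4\Big(\frac32-2\log2\Big).
\end{equation}

\smallskip\noindent\textit{Third term.} Since $e^{\pm im\theta}=\pm i$,
Lemma~\ref{lemG}(3) shows that this term contributes $\frac34m-1$.

\smallskip
Together with~\eqref{t1} and~\eqref{t2}, this shows that the lower limit is at
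least
\[
\frac12\Big(1-\frac{\pi^2}{72}\Big)-\frac\pi4\Big(\frac32-2\log2\Big)+\frac34
=1.0921\ldots\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $N$ be a large integer, to be fixed at the end. Write the points of
$\D^{2N}$ as $w=(w^1,\ldots,w^N)$ with $w^j\in\D^2$, and put
\[
u_\nu(w):=\frac1N\sum_{j=1}^Nb_\nu(w^j),\qquad
\omega:=\sum_{\nu=1}^3\lambda_\nu\frac{u_\nu}{1+u_\nu}.
\]
Each $u_\nu$ takes values in $\Pi$, and $\sum|\lambda_\nu|=1$, so $|\omega|<1$.
Moreover,
\begin{equation}\label{split}
\omega(w)=\frac1N\sum_{j=1}^Nb(w^j)
-\sum_{\nu=1}^3\lambda_\nu\frac{u_\nu^2}{1+u_\nu},
\end{equation}
so $\omega$ vanishes to second order. By Proposition~\ref{constr}, with $\psi$
the identity, the map $f(z,w):=(z+\G\omega(w),k(w))$ belongs to
$S^*(\D^{2N+1})$.

Let $m\ge N^4$. Choose $m$-th roots of unity $x_1,\ldots,x_N$ with mutual
distances at least $2/N$, for instance those nearest to the $N$-th roots of
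unity. Let $c$ be the point of the torus with
$c^j=x_j(e^{i\theta},e^{-i\theta})$, where $\theta=\pi/(2m)$. Since $x_j^m=1$,
the first term of~\eqref{split} contributes exactly
$[\G b]_m(e^{i\theta},e^{-i\theta})$ to $[\G\omega]_m(c)$. In view of
Lemma~\ref{gain}, the theorem will follow for large $N$ once we prove that
\begin{equation}\label{error}
\left|\Big[\G\Big(\frac{u_\nu^2}{1+u_\nu}\Big)\Big]_m(c)\right|
\lesssim\frac m{\sqrt N},\qquad\nu=1,2,3.
\end{equation}
Here and below, the constants implied by $\lesssim$ are absolute.

Fix $\nu$ and write $r:=1-1/m$, $L:=e^{t/2}$, and
\[
g_t(\zeta):=b_\nu\big(v_t(e^{i\theta}\zeta),v_t(e^{-i\theta}\zeta)\big),\qquad
F_t(\zeta):=u_\nu(v_t(\zeta c))=\frac1N\sum_{j=1}^Ng_t(x_j\zeta).
\]
We prove~\eqref{error} in four steps.

\step{1}{There is an absolute constant $K\ge1$ such that}
\begin{align}
|g_t(\zeta)|&\le\frac1{L(1-|\zeta|)}&&\text{for all }\zeta\in\D,\label{e1}\\
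|g_t(\zeta)|&\lesssim\frac1{L^2|1-\zeta|^2}
&&\text{if }|\zeta|=r\text{ and }L|1-\zeta|\ge K.\label{e2}
\end{align}

Let $\rho:=\max_\pm|v_t(e^{\pm i\theta}\zeta)|$. The Schwarz Lemma applied to
$\ell^{-1}\circ b_\nu$ gives $|g_t(\zeta)|\le\rho/(1-\rho)$. Since
$\partial_t\log|v_t|\le-(1-|v_t|)/(1+|v_t|)$, we have
$k(\rho)\le e^{-t}k(|\zeta|)$. As $\rho/(1-\rho)\le\sqrt{k(\rho)}$, this
proves~\eqref{e1}.

On the circle $|\zeta|=r$, the numbers $|1-e^{\pm i\theta}\zeta|$ and
$|1-\zeta|$ are at least $1/m$ and differ by at most $\theta$, so they are
comparable. From $|v|\le4|k(v)|$ and $k\circ v_t=k/L^2$ we get
$\rho\lesssim(L|1-\zeta|)^{-2}$. If $K$ is large and $L|1-\zeta|\ge K$, then
$\rho\le1/2$, and~\eqref{e2} follows.

\step{2}{The mean value $I_t$ of $|F_t|$ on the circle $|\zeta|=r$ satisfies}
\[
I_t\lesssim\frac1L\sqrt{\frac mL}\quad\text{if }L\le Km,\qquad
I_t\lesssim\frac m{L^2}\quad\text{if }L\ge Km.
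\]

It is enough to bound the mean value of $|g_t|$. If $L\ge Km$, then~\eqref{e2}
holds on the whole circle and gives the claim.

Let $L\le Km$ and let $J$ be the arc where $L|1-\zeta|<K$. By~\eqref{e2}, the
complement of $J$ contributes $O(1/L)$. The function
$H:=\Re\sqrt{1+2g_t}$ is harmonic, and $H\ge|1+2g_t|^{1/2}/\sqrt2$ because
$\Re(1+2g_t)>0$. By~\eqref{e1}, $H\le\sqrt3$ at the point $r(1-1/L)$. On $J$,
the Poisson kernel of the disk $r\D$ at this point is bounded below by a
constant multiple of $L$. Hence $\int_JH\,|d\zeta|\lesssim1/L$. Since $J$ has
length $O(1/L)$, it follows that $\int_J|g_t|^{1/2}|d\zeta|\lesssim1/L$.
Finally, $|g_t|^{1/2}\le\sqrt{m/L}$ on the circle by~\eqref{e1}, and the claim
follows.

\step{3}{If $N^2\ge2K$, then on the circle $|\zeta|=r$ we have}
\[
\left|\frac{F_t}{1+F_t}\right|\lesssim\min\Big\{1,\frac m{NL}\Big\}.
\]

Since $F_t$ takes values in $\Pi$, the left-hand side is at most
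$\min\{1,2|F_t|\}$. So we may assume that $L\ge m/N\ge N^3$. At most one index
$j$ satisfies $|1-x_j\zeta|<1/(2N)$. We use~\eqref{e1} for that index
and~\eqref{e2} for the others. This gives
\[
|F_t(\zeta)|\lesssim\frac m{NL}+\frac{N^2}{L^2}\le\frac{2m}{NL}.
\]

\step{4}{Proof of~\eqref{error}.}

The quantity to be estimated is the modulus of the coefficient of $\zeta^m$ in
$\int_0^\infty e^tF_t^2/(1+F_t)\,dt$. We apply Cauchy's estimate on the circle
$|\zeta|=r$, noting that $r^{-m}\le4$ and $e^tdt=2L\,dL$. By Steps~2 and~3, and
with the substitution $L=mx$, the coefficient is bounded by a constant multiple
of
\begin{align*}
\int_1^\infty I_t\min\Big\{1,\frac m{NL}\Big\}L\,dL
&\lesssim m\int_0^K\min\Big\{1,\frac1{Nx}\Big\}\frac{dx}{\sqrt x}
+m\int_K^\infty\frac{dx}{Nx^2}\\
&\lesssim\frac m{\sqrt N}.
\end{align*}
This proves~\eqref{error}, and with it the theorem.
\end{proof}

\section{Remarks about the remaining cases}\label{sec-rem}

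The only pairs $(n,m)$ for which we have not decided inequality~\eqref{conj} in
$S^*(\D^n)$ are those with $n=2$ and $m\ge4$. The maps of the bidisk used for
Theorem~\ref{T3} are generated by time-dependent fields, and we do not claim
that they are starlike.

We have not determined the sharp bounds which should replace~\eqref{conj}. The
growth estimate $\|f(z)\|\le k(\|z\|)$ for $S^0(\D^n)$ (see~\cite{Poreda}) and
Cauchy's estimate give $A_m(f)=O(m^2)$, uniformly in $n$. We do not know
whether $A_m(f)\le Bm$ holds with an absolute constant $B$. By
Theorem~\ref{T4}, any such constant is at least $1.09$, even for starlike maps.

\end{document}
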